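\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Blowup with bounded critical norm]{Blowup with bounded critical norm for energy-supercritical Schr\"odinger systems}
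\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems $iu_t+\Delta u=\nabla G(u)$ whose potential $G$ is homogeneous and phase invariant. For every energy-supercritical power in dimensions three and four, and every supercubic power in higher dimensions, we construct such a system and a smooth radial solution that blows up in finite time while its critical Sobolev norm stays bounded. Thus the critical norm conjecture is false for systems. The solution is a shrinking quasi-periodic standing wave, which borrows mass from a smooth background in order to radiate its energy at frequencies far below its own. The scalar case remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger system
\begin{equation}\label{nls}
iu_t+\Delta u=\nabla G(u),\qquad u:I\times\R^d\to\C^m,
\end{equation}
in dimensions $d\ge3$. The gradient refers to the real inner product $\ip zw=\re\sum z_j\bar w_j$.

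\begin{definition}[Admissible potential]
Let $p>0$. A function $G:\C^m\to\R$ is \emph{admissible} if it is smooth away from the origin and $G(cz)=|c|^{p+2}G(z)$ for all $c\in\C$ and $z\in\C^m$.
\end{definition}

For $m=1$ one obtains, up to a constant factor, the defocusing and focusing equations $iu_t+\Delta u=\pm|u|^pu$. For any $m$, the system is Galilei invariant and conserves the momentum, the mass $\int|u|^2\,dx$, and the energy $\int\frac12|\nabla u|^2+G(u)\,dx$. It is also invariant under the scaling $u\mapsto\lambda^{-2/p}u(t/\lambda^2,x/\lambda)$, which preserves the $\dot H^{s_c}$ norm for
\[
s_c:=\tfrac d2-\tfrac2p.
\]
The problem is called \emph{energy-supercritical} when $s_c>1$, that is, when $p>\frac4{d-2}$.

\begin{definition}[Solution, blowup]
A \emph{solution} on an interval $I$ is a function that belongs to $C^\infty(I;H^k(\R^d))$ for every $k$ and satisfies \eqref{nls}. It \emph{blows up} at $T=\sup I<\infty$ if $\|u(t)\|_{\infty}\to\infty$ as $t\to T$.
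\end{definition}

Such solutions are determined by their data, as one sees from Gronwall's inequality in $L^2$. For the local theory in $\dot H^{s_c}$ we refer to Cazenave and Weissler \cite{CW}. The time of existence in that theory is not controlled by the norm of the data, so it does not decide whether the critical norm must grow at a singularity. For $s_c=0$ and $s_c=1$, where this norm scales like a conserved quantity, no such growth is expected. For the other exponents one has the following.

\begin{conjecture}[Critical norm conjecture]\label{conj}
Let $s_c>0$ and $s_c\neq1$. If a solution blows up at a finite time $T$, then
\[
\limsup_{t\to T}\|u(t)\|_{\dot H^{s_c}}=\infty.
\]
\end{conjecture}

The conjecture is usually posed for the scalar equations, often in the stronger form that a bound on the critical norm implies scattering. The heuristics behind it use only scaling and the conservation laws, and so apply equally to every admissible $G$.

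For the defocusing equation, the stronger form was proved by Kenig and Merle \cite{KM} in the three-dimensional cubic case. Killip and Visan \cite{KV} proved it for a range of energy-supercritical powers in dimensions $d\ge5$; see \cite{DMMZ,MMZ,Murphy} for lower dimensions. For the focusing equation, Merle and Rapha\"el \cite{MR} proved Conjecture~\ref{conj} for radial solutions when $0<s_c<1$. Analogous theorems hold for the Navier--Stokes equations \cite{ESS}, the focusing supercritical heat equation \cite{MT}, and the radial focusing supercritical wave equation in three dimensions \cite{DKM}.

Much less is known about \eqref{nls} when $s_c>1$ and no defocusing assumption is made. Singular solutions in the range $s_c>1$ have been constructed in \cite{MRR,MRRS,OAI}, and for systems by Tao \cite{Tao}. The type II solutions of Merle, Rapha\"el and Rodnianski \cite{MRR} come closest to violating the conjecture: they are bounded in $\dot H^s$ for $0\le s<s_c$, while their critical norm diverges logarithmically. We know of no earlier example, for any admissible potential with $s_c>1$, in which the critical norm stays bounded. Our result provides one.

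\begin{theorem}[Blowup with bounded critical norm]\label{T:main}
Let $d\ge3$ and $p>\max\{2,\frac4{d-2}\}$. There are an admissible potential $G$ on $\C^{22}$ and a radial solution $u$ of \eqref{nls} on an interval $[t_0,0)$ which blows up at $t=0$ and satisfies
\[
\sup_{t_0\le t<0}\|u(t)\|_{H^{s_c}}<\infty.
\]
More precisely, there are a Schwartz function $Q\neq0$ and a real diagonal matrix $\Omega$ such that
\begin{equation}\label{asymp}
u(t,x)-\lambda(t)^{-2/p}e^{i\Theta(t)\Omega}Q\bigl(x/\lambda(t)\bigr)
\end{equation}
converges in $\dot H^{s_c}$ as $t\to0$, where $\lambda(t)=|t|^{p/(p-2)}$ and $\Theta'=\lambda^{-2}$. Moreover, $e^{it\Omega}Q$ is a global solution of the same system.
\end{theorem}

In dimensions three and four this covers the entire energy-supercritical range. By Sobolev embedding, the critical Lebesgue norm $\|u(t)\|_{dp/2}$ is bounded as well. The virial identity gives $\int G(Q)=-\frac2{dp}\|\nabla Q\|_2^2$, so the nonlinearity is focusing on the concentrating profile.

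\begin{remark}
The theorem does not decide Conjecture~\ref{conj} for the scalar focusing equation. Our potential is built for the purpose; it vanishes on an open cone, and we do not claim that it has a sign. The theorem does show that a proof in the scalar case would have to use more than the Hamiltonian structure, the symmetries and the conservation laws.
\end{remark}

\subsection{Outline of the proof of Theorem~\ref{T:main}}

We first describe the mechanism informally. By the virial identity, a standing wave of width $\lambda$ has positive energy, of size $\lambda^{2s_c-2}$. Its mass is of size $\lambda^{2s_c}$. To shrink by a fixed factor, it must shed a fixed fraction of both. If it does so by radiating at its own frequency $\lambda^{-1}$, the radiation has critical norm of size one, and infinitely many such steps make the critical norm diverge.

Suppose instead that the energy is radiated at frequency $\mu^{1/2}\lambda^{-1}$, with $\mu\ll1$. The square of the critical norm of the radiation is then only $\mu^{s_c-1}$, which is small because $s_c>1$. Two obstacles remain.

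First, this radiation carries mass $\mu^{-1}\lambda^{2s_c}$, far more than the standing wave possesses. We draw the missing mass from a smooth background wave. The hypothesis $p>2$ ensures that the background is hardly disturbed by this.

Second, the actions of a rapidly oscillating wave are adiabatic invariants, and they too must tend to zero. We therefore use a standing wave whose frequencies generate the dense group $\Z[\sqrt2]$. Its high harmonics include arbitrarily small time frequencies $\mu$, and two such harmonics together with the background remove all the actions in the right proportion. At the $n$th step these harmonics have order polynomial in $n$, while the coupling needed is exponentially small in $n$. This is why $G$ can be smooth.

Following Tao \cite{Tao}, we construct the solution first and the potential afterwards. We also take from \cite{Tao} the idea of solving the conservation laws for the quadratic densities of the field, and then realizing these densities by a theorem of Nash type. The emission rate below is the Fermi golden rule, as in \cite{SW}. The use of very small perturbations acting through resonances of increasing order is familiar from Anosov and Katok \cite{AK}.

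Section~\ref{S:not} contains the Nash-type lemma and two lemmas on waves emitted by a shrinking source. In Sections~\ref{S:profile} and~\ref{S:rad} we build an approximate standing wave and the radiation. In Section~\ref{S:balance} we correct the former so that the local balance laws hold exactly. The potential is constructed in Section~\ref{S:potential}.

\section{Notation and useful lemmas}\label{S:not}

\subsection{Some notation}

Fix $d$ and $p$ as in Theorem~\ref{T:main}. Put $a=\frac2p<1$ and $\nu=\frac1{1-a}>1$. For small $t<0$ we write
\[
\ell=\log\tfrac1{|t|},\qquad \tau=\tfrac1\ell,\qquad \lambda=|t|^\nu,\qquad b=\frac{\lambda^2}{|t|},\qquad \Theta=\frac1{(2\nu-1)b}.
\]
Then $\Theta'(t)=\lambda^{-2}$ and
\begin{equation}\label{b}
b=\lambda^{2a}|t|\le|t|.
\end{equation}
The rescaled space variables are $y=x/\lambda$, $r=|y|$, and $q=r^2$. Integrals with no indicated variable are over $y\in\R^d$.

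Let $w$ be a power of $|t|$. We write $X(\ell,y)=\cO(w)$ if
\[
|\partial_\ell^j\partial_y^\beta X|\lesssim_{j,\beta,\eps}|t|^{-\eps}w\qquad\text{for $|y|\le3$ and all $j$, $\beta$, and $\eps>0$.}
\]
Powers of $\ell$ are thus invisible in this notation. By Whitney's theorem on even functions \cite{Wh}, a radial function that is $\cO(|t|^c)$ with $c>0$ is a smooth function of $(\tau,q)$, vanishing to infinite order at $\tau=0$. If $c>0$ and $Y(\ell)=\cO(w)$ with $w\le1$, then
\begin{equation}\label{inverse}
(\partial_\ell-c)^{-1}Y:=-\int_\ell^\infty e^{c(\ell-\ell')}Y(\ell')\,d\ell'=\cO(w).
\end{equation}

Radial functions are regarded as even functions of $r$, and radial vector fields as odd ones, with $\dv J=r^{1-d}\partial_r(r^{d-1}J)$. If $E$ is even, supported in $r\le2$, and $\int E=0$, then $\dv J=E$ has a unique smooth odd solution, and it is supported in $r\le2$.

We fix three smooth cutoffs. The radial function $\zeta$ equals $1$ on the unit ball and vanishes outside the ball of radius $2$; we use the same letter in one dimension. The radial function $\psi\ge0$ is supported in the unit ball and has $\int\psi=1$. Finally, $\chi\in C_c^\infty(-1,1)$ is real and satisfies $\sum_{n\in\Z}\chi(\ell-n)^2=1$.

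\subsection{Frequencies and charges}

Let $\omega=(1,2,\sqrt2)$. The map $k\mapsto k\cdot\omega$ is a bijection from $\{k\in\Z^3:k_1+k_2+k_3=1\}$ onto $\Z[\sqrt2]$. We denote its inverse by $\beta\mapsto k(\beta)$. Thus $k(1)$, $k(2)$, $k(\sqrt2)$ are the standard basis vectors, and $k(0)=(2,-1,0)$.

Suppose that each coordinate of $\C^M$ has been assigned a \emph{frequency} $\beta\in\Z[\sqrt2]$. For $j=1,2,3$, let $\Omega_j$ be the diagonal matrix with entries $k_j(\beta)$. Then
\[
\Omega_1+\Omega_2+\Omega_3=\mathrm{Id},
\]
and $\Omega:=\sum_j\omega_j\Omega_j$ is the diagonal matrix of frequencies. The torus $\T^3=(\R/2\pi\Z)^3$ acts on $\C^M$ by $R_\theta=\exp(i\sum_j\theta_j\Omega_j)$.

\subsection{Prescribing quadratic densities}

For a smooth map $B(\tau,q)$ from $\T\times[0,4]$ to $\C^M$, consider the nine functions
\[
\cG(B)=\Bigl(\ip{\Omega_jB}B,\ \ip{i\Omega_jB}{B_q},\ \ip{iB_\tau}B,\ \ip{B_q}{B_\tau},\ |B_q|^2\Bigr),\qquad j=1,2,3.
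\]
We call $B$ \emph{nondegenerate} if the thirteen vectors
\begin{equation}\label{thirteen}
\Omega_jB,\quad i\Omega_jB,\quad i\Omega_jB_q,\quad B_q,\quad B_\tau,\quad iB_\tau,\quad B_{q\tau}
\end{equation}
are linearly independent over $\R$ at every point. Let $\cF$ denote the smooth functions on $\T\times[0,4]$, scalar or vector valued, that vanish to infinite order at $q=4$.

\begin{lemma}\label{L:nash}
Let $B$ be nondegenerate and let $\eps>0$. For every $\phi$ in a neighbourhood of zero in $\cF$ there is $v\in\cF$ with $\|v\|_{C^1}<\eps$ and $\cG(B+v)=\cG(B)+\phi$.
\end{lemma}

\begin{proof}
We use the Nash--Moser theorem in the form \cite[Theorem III.1.1.3]{Ham}: if the derivative of a smooth tame map between tame Fr\'echet spaces has a smooth tame family of right inverses on an open set, then the map has a smooth tame local right inverse there. The space $\cF$ is tame. Indeed, a partition of unity exhibits it as a tame direct summand of the product of two spaces shown to be tame in \cite[\S II.1.3]{Ham}, namely all smooth functions and those flat on the whole boundary. The map $v\mapsto\cG(B+v)-\cG(B)$ is a differential operator preserving $\cF$, and hence smooth tame.

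As nondegeneracy is an open condition, it remains to solve the linearized equation $\cG'(B)v=\phi$ at a nondegenerate $B$. Write $\phi=(\phi_j,\tilde\phi_j,\phi_7,\phi_8,\phi_9)$. The equations are
\begin{gather*}
2\ip{\Omega_jB}v=\phi_j,\qquad
\partial_q\ip{i\Omega_jB}v-2\ip{i\Omega_jB_q}v=\tilde\phi_j,\\
2\ip{iB_\tau}v-\partial_\tau\ip{iB}v=\phi_7,\qquad
\partial_q\ip{B_\tau}v+\partial_\tau\ip{B_q}v-2\ip{B_{q\tau}}v=\phi_8,\\
2\partial_q\ip{B_q}v-2\ip{B_{qq}}v=\phi_9.
\end{gather*}
The first eight can be solved algebraically, as in Nash \cite{Nash}. Given a real $\xi\in\cF$, let $v$ be the element of the span of \eqref{thirteen} with
\begin{gather*}
\ip{\Omega_jB}v=\tfrac12\phi_j,\qquad \ip{i\Omega_jB}v=\ip{B_\tau}v=0,\qquad \ip{i\Omega_jB_q}v=-\tfrac12\tilde\phi_j,\\
\ip{iB_\tau}v=\tfrac12\phi_7,\qquad\ip{B_q}v=\xi,\qquad\ip{B_{q\tau}}v=\tfrac12(\xi_\tau-\phi_8).
\end{gather*}
The last equation then becomes
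\[
\xi_q+c_1\xi_\tau+c_0\xi=c_2\cdot\phi,
\]
where the real coefficients $c=(c_0,c_1,c_2)$ are smooth functions of the second jet of $B$. Integrating along characteristics from $q=4$ shows that this transport equation has a unique solution in $\cF$. Differentiating the equation and using interpolation and Gronwall's inequality, we find
\[
\|\xi\|_{C^k}\lesssim_k\|\phi\|_{C^k}+\|c\|_{C^k}\|\phi\|_{C^1}
\]
for $c$ in a bounded subset of $C^1$. So the inverses of the transport operators form a tame family, which is therefore smooth tame by \cite[Theorem II.3.1.1]{Ham}.
\end{proof}

\subsection{Waves emitted by a shrinking source}

The explicit kernel of the free propagator gives
\begin{equation}\label{kernel}
|\partial_s^j\partial_y^\beta e^{is\Delta}\psi(y)|\lesssim\langle s\rangle^{-d/2-j}\qquad\text{for bounded $y$.}
\end{equation}
As $d\ge3$, we may define, for small $\mu>0$,
\[
W_\mu=-i\int_0^\infty e^{is(\Delta+\mu)}\psi\,ds,\qquad
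\Gamma(\mu)=\int\ip\psi{iW_\mu}=\pi\int\delta(|\xi|^2-\mu)|\hat\psi(\xi)|^2\,d\xi.
\]
Note that $W_\mu=\cO(1)$ uniformly in $\mu$, and that $\Gamma(\mu)\sim\mu^{(d-2)/2}$.

\begin{lemma}[Emission]\label{L:emit}
Let $\mu_n\sim n^{-A}$ for some $A>0$. Let $\alpha_n(\ell)$ be real, supported in $|\ell-n|<1$, and $\cO(b^{1/2})$ uniformly in $n$. For large $n$ there is a radial solution $\eta_n\in C^\infty(\R;\cS)$ of
\[
(i\partial_t+\Delta)\eta_n=\lambda^{-a-2}e^{-i\mu_n\Theta}\alpha_n(\ell)\psi(x/\lambda)
\]
with the following properties, uniformly in $n$.
\begin{enumerate}
\item[(i)] For $|\ell-n|\le2$, we have $\lambda^ae^{i\mu_n\Theta}\eta_n(t,\lambda y)=\alpha_nW_{\mu_n}(y)+\cO(b^{3/2})$.
\item[(ii)] For $-1\le t<0$ with $|\ell-n|\ge2$, and $|x|\le1$, every derivative of $\eta_n$ is $O_N(e^{-Nn}|t|^N)$ for all $N$.
\item[(iii)] $\sup_t\|\eta_n(t)\|_{\dot H^{s_c}}^2\lesssim\mu_n^{s_c}\,\Gamma(\mu_n)\sup_\ell(\alpha_n^2/b)+e^{-n/2}$.
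\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript from $\mu$ and $\alpha$. Let $\eta$ be the retarded solution, given by the Duhamel integral over $t'\le t$, and put
\[
\eta_n(t)=\eta(t)-e^{it\Delta}[\zeta\eta(0)].
\]

Suppose first that $-e^{-n-2}\le t\le0$ and $|x|\le2$. On the support of the source we have $t-t'\sim e^{-n}$. We insert the kernel of the propagator into the Duhamel integral and integrate by parts in $t'$ against $e^{-i\mu\Theta(t')}$. Each step gains a factor $\mu^{-1}e^{-2\nu n}$ and costs at most $e^{2n}$. As $\nu>1$, all derivatives of $\eta$ are $O_N(e^{-Nn})$ in this region. In particular, $\zeta\eta(0)=O_N(e^{-Nn})$ in $\cS$. By the free equation, $\eta_n$ vanishes to infinite order at $t=0$ when $|x|\le1$. Taylor's formula now gives (ii) for $\ell\ge n+2$. For $\ell\le n-2$ we have $\eta=0$ and $|t|\ge e^{-n}$, so (ii) holds there too. It now suffices to prove (i) and (iii) for $\eta$.

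Let $|\ell-n|\le2$, and use $s=\Theta(t)-\Theta(t')$ as the variable of integration. On the support of the source,
\[
|t'|/|t|=\bigl(1-(2\nu-1)bs\bigr)^{-1/(2\nu-1)}\in[1,e^3].
\]
Hence $\varkappa=\lambda(t')/\lambda$, $\vartheta=(t-t')/(\lambda^2s)$ and $e^{\ell-\ell'}$ are smooth positive functions of $bs$ on a fixed compact interval, all equal to $1$ at $bs=0$. We find
\begin{equation}\label{duhamel}
\lambda^ae^{i\mu\Theta}\eta(t,\lambda y)=-i\int_0^\infty e^{i\mu s}K\,ds,\qquad
K=\varkappa^{-a}\alpha(\ell')\bigl[e^{is\vartheta\Delta}\psi(\cdot/\varkappa)\bigr](y).
\end{equation}
By \eqref{kernel} and the mean value theorem,
\[
\partial_s^j\bigl(K-\alpha(\ell)e^{is\Delta}\psi\bigr)=\langle s\rangle^{1-d/2-j}\,\cO(b^{3/2})
\]
uniformly in $s\ge0$; where $bs\gtrsim1$ the two terms may be estimated separately. One integration by parts costs only a factor $\mu^{-1}\sim\ell^A$ and proves (i).

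Put $\lambda_n=e^{-\nu n}$. From the equation and (i),
\[
\tfrac12\partial_t\|\eta\|_2^2=\lambda^{2s_c-2}\bigl(\Gamma(\mu)\alpha^2+\cO(b^2)\bigr)\qquad\text{for }|\ell-n|\le1,
\]
and the mass is constant at other times. Therefore
\[
\|\eta(t)\|_2^2\lesssim\lambda_n^{2s_c}\bigl(\Gamma(\mu)\sup(\alpha^2/b)+e^{-n/2}\bigr).
\]
This proves (iii) for the frequencies $|\xi|^2\le C\mu\lambda_n^{-2}$. For the remaining frequencies and $C$ large, the phase $t'|\xi|^2-\mu\Theta(t')$ has a monotone derivative that is at least $\frac12|\xi|^2$. One integration by parts gives
\[
|\hat\eta(t,\xi)|\lesssim_N\mu^{-1}e^{-n/3}\lambda_n^{d-a}\langle\lambda_n\xi\rangle^{-N},
\]
and these frequencies contribute $O(e^{-n/2})$ to (iii).
\end{proof}

\begin{lemma}[Background]\label{L:back}
Let $h(\ell)=\cO(b)$ be complex valued and supported in $\ell\ge2$. There is a radial solution $\eta\in C^\infty((-\infty,0);\cS)$ of
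\[
(i\partial_t+\Delta)\eta=\lambda^{-2a-2}h(\ell)\psi(x/\lambda)
\]
which converges in $\dot H^{s_c}$ as $t\to0$ and satisfies $\eta(t,\lambda y)=1+\cO(|t|)$.
\end{lemma}

\begin{proof}
Let $\eta_n$ be the retarded solution with $h$ replaced by $\chi(\ell-n)^2h$. By \eqref{b}, applying $|\nabla|^{s_c}$ to its source gives a function whose norm in $L^2_tL_x^{2d/(d+2)}$ is $O(e^{-n/3})$. The endpoint Strichartz estimate \cite{KT} shows that $\sum\eta_n$ converges in $C([-1,0];\dot H^{s_c})$.

For $|\ell-n|\le2$ we use \eqref{duhamel} with $\mu=0$ and $\alpha=\cO(\lambda^{-a}b)$. The integral converges absolutely, so
\[
\eta_n(t,\lambda y)=\cO(\lambda^{-2a}b)=\cO(|t|).
\]
For $-e^{-n-2}\le t\le0$ and $|x|\le3e^{-n/2}$, the kernel of the propagator bounds $\eta_n$ by $e^{\eps n}$ times the value of $|t|\,b^{(d-2)/2}$ at $\ell=n$. With derivatives, it gives
\[
|\partial_t^j\partial_x^\beta\eta_n|\lesssim e^{-4n/3}e^{(j+|\beta|/2)n}.
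\]
Hence $|\eta_n(0,0)|\lesssim e^{-n}$, and $\eta_n(t,\lambda y)-\eta_n(0,0)=e^{-n/3}\cO(|t|)$ for $\ell\ge n+2$. Summing, we obtain $\sum\eta_n(t,\lambda y)=c+\cO(|t|)$ with $c=\sum\eta_n(0,0)$. We take $\eta=(1-c)e^{it\Delta}\zeta+\sum\eta_n$.
\end{proof}

\section{The profile}\label{S:profile}

In this section we construct an approximate standing wave and let it shrink. If $e^{it\Omega}U$ solves \eqref{nls} with $U$ real and radial, then $N=(\Delta-\Omega)U$ equals $\nabla G(U)$. Euler's identity then forces the vanishing of
\[
D[U]:=(p+2)\ip N{U_r}-\partial_r\ip NU.
\]
Our aim is to make $D[U]$ small, with $N$ compactly supported.

\subsection{The tails}

Choose smooth positive functions $P$ and $W$ on $[0,\infty)$ with $P=4q^{d/2}$ and $W=q^{d/2-1}$ for $q\ge1$. For $\beta>0$, let $f_\beta$ be a solution of
\[
\partial_q(P\partial_qf_\beta)=\beta Wf_\beta
\]
that is positive and decaying near infinity. No condition is imposed at $q=0$. As $P\partial_qf_\beta=-\beta\int_q^\infty Wf_\beta\,dq'$, the function $f_\beta$ is positive and decreasing on $[0,\infty)$. As a function of $y$ it is Schwartz, and $(\Delta-\beta)f_\beta=0$ for $r\ge1$. The logarithmic derivatives $M_\beta=P\partial_qf_\beta/f_\beta$ satisfy
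\begin{equation}\label{wronskian}
L_{\beta\beta'}:=\frac{M_\beta-M_{\beta'}}{\beta-\beta'}=-\frac1{f_\beta f_{\beta'}}\int_q^\infty f_\beta f_{\beta'}W\,dq'<0.
\end{equation}
In particular, $f_{\beta'}/f_\beta$ has negative derivative when $\beta'>\beta$. Set
\[
f=(f_1,f_2,f_{\sqrt2},f_3,f_4,f_{1+\sqrt2}),\qquad B^0_f=(f\cos\tau,\ f\sin\tau)\in\C^{12},
\]
where both copies of $f_\beta$ are assigned the frequency $\beta$. The angle $\tau$ will let the potential read off the time from the value of the solution.

\begin{lemma}\label{L:nondeg}
The map $B^0_f$ is nondegenerate.
\end{lemma}

\begin{proof}
Separating real from imaginary vectors in \eqref{thirteen}, and the direction $(\cos\tau,\sin\tau)$ from its orthogonal, it suffices to show that the six vectors $\Omega_jf$ and $\Omega_jf_q$ are independent. A linear relation among them reads
\[
X(k(\beta))+Y(k(\beta))M_\beta=0
\]
for our six frequencies, with linear forms $X$ and $Y$ on $\R^3$.

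For integer $\beta$ we have $k_3(\beta)=0$, and $X(k(\beta))$ and $Y(k(\beta))$ are affine functions $X_\beta$ and $Y_\beta$ of $\beta$. Call their slopes $X'$ and $Y'$. Subtracting the relations for $\beta\in\{1,2\}$ and $\beta'\in\{3,4\}$ gives
\[
X'+Y_\beta L_{\beta\beta'}+Y'M_{\beta'}=0.
\]
Hence $Y_1L_{1\beta'}=Y_2L_{2\beta'}$ for $\beta'=3,4$. By \eqref{wronskian}, the determinant $L_{13}L_{24}-L_{14}L_{23}$ is a positive multiple of
\[
\int_q^\infty\!\!\int_q^\infty\bigl[f_1(\xi)f_2(\xi')-f_2(\xi)f_1(\xi')\bigr]\bigl[f_3(\xi)f_4(\xi')-f_4(\xi)f_3(\xi')\bigr]W(\xi)W(\xi')\,d\xi\,d\xi'.
\]
This is positive because $f_2/f_1$ and $f_4/f_3$ are strictly decreasing. So $Y_1=Y_2=0$, and then $X_1=X_2=0$. Thus $X$ and $Y$ are multiples of $k_3$. The two remaining frequencies have $k_3=1$ and distinct values of $M_\beta$, so $X=Y=0$.
\end{proof}

\subsection{Balancing the pressure}

The odd function $D[f]$ is supported in $r\le1$. Let $\Sigma(r)=\frac2p\int_r^\infty D[f]\,dr'$, and fix $C>\sup|\Sigma|$. For a large integer $\kappa$ we introduce two more components
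\[
w_+=\kappa^{-1/2}\zeta\sqrt{C+\Sigma},\qquad w_-=\kappa^{-1/2}\zeta\sqrt C,
\]
with frequencies $-\kappa$ and $\kappa$, respectively. Put
\[
B^0=(B_f^0,w_+,w_-)\in\C^{14},\qquad N^0=(\Delta-\Omega)B^0,\qquad V^0=\tfrac1{p+2}\ip{N^0}{B^0}.
\]
Both $N^0$ and $V^0$ are supported in $r\le2$, and $V^0$ does not depend on $\tau$.

The frequency term of a component $w$ with frequency $\beta$ contributes $-\frac p2\beta\,\partial_r(w^2)$ to $D$. For $w_\pm$ these contributions add up to $\frac p2\Sigma'=-D[f]$. Therefore
\begin{equation}\label{static}
\ip{N^0}{B^0_r}-\partial_rV^0=\tfrac1{p+2}D[B^0]=-\kappa^{-1}E_*(r),
\end{equation}
where $E_*$ is odd, supported in $r\le2$, and independent of $\kappa$.

Define the \emph{actions} $I_j=\int\ip{\Omega_jB^0}{B^0}$. Integrating by parts,
\[
\int rD[B^0]=p(s_c-1)\int|B^0_r|^2+\tfrac{dp}2\,\omega\cdot I.
\]
The left side is $O(\kappa^{-1})$, while $\int|B^0_r|^2\ge\int|f_r|^2>0$. Since $s_c>1$, we conclude that
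\begin{equation}\label{sign}
\omega\cdot I<0
\end{equation}
for all large $\kappa$. We will fix $\kappa$ at the end of Section~\ref{S:balance}; until then, implicit constants may depend on it.

\subsection{Shrinking the profile}

For $z(t,x)=\lambda^{-a}e^{i\Theta\Omega}B(\ell,y)$ we have
\begin{equation}\label{Ndef}
\begin{gathered}
(i\partial_t+\Delta)z=\lambda^{-a-2}e^{i\Theta\Omega}\cN[B],\\
\cN[B]:=(\Delta-\Omega)B+ib(\partial_\ell+\nu a+\nu r\partial_r)B.
\end{gathered}
\end{equation}

\begin{lemma}\label{L:B1}
There is a radial $B^1_f$, independent of $\kappa$, with $\cN[B_f^1]=(\Delta-\Omega)B_f^0$ and $\partial_\ell^j(B^1_f-B^0_f)=O(b)$ in $\cS$ for all $j$.
\end{lemma}

\begin{proof}
On these twelve components $\Omega\ge1$, so $\Delta-\Omega$ is invertible on $\cS$. Let $B_{(0)}=B_f^0$ and
\[
B_{(k+1)}=-ib(\Delta-\Omega)^{-1}(\partial_\ell+\nu a+\nu r\partial_r)B_{(k)}.
\]
Then $\partial_\ell^jB_{(k)}=O(b^k)$ in $\cS$. A Borel sum of this series solves the equation up to an error that is $O(|t|^N)$ in $\cS$, with all its derivatives, for every $N$. This property is unaffected by passing to the variables $(t,x)$ and back. We remove the error by solving the inhomogeneous Schr\"odinger equation with zero data at $t=0$; the correction has the same property.
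\end{proof}

We set $B^1=(B_f^1,w_+,w_-)$. Then $\cN[B^1]=N^0+\cO(b)$ is supported in $r\le2$.

\section{The radiation}\label{S:rad}

In this section we arrange for the radiation to carry away the actions at the rate at which the shrinking profile loses them.

Let $A=4/(s_c-1)$. The coefficient of $\sqrt2$ in $-(\sqrt2-1)^j$ is a nonzero integer of sign $(-1)^j$, and both of its coefficients are $O((\sqrt2+1)^j)$. Taking two consecutive values of $j$, we find positive numbers $\mu_n^\pm\sim n^{-A}$ in $\Z[\sqrt2]$ such that $k_n^\pm:=k(-\mu_n^\pm)$ satisfies
\[
|k_n^\pm|\lesssim n^A,\qquad\pm(k_n^\pm)_3\ge1.
\]

\begin{lemma}\label{L:cone}
For large $n$ we can write
\[
\nu s_cI=c_n^+k_n^++c_n^-k_n^-+c_n^0k(0)
\]
with $0<c_n^\pm\mu_n^\pm\lesssim1$ and $|c_n^0|\lesssim n^{2A}$.
\end{lemma}

\begin{proof}
The linear map $k\mapsto(-k\cdot\omega,k_3)$ on $\R^3$ has kernel $\R k(0)$. It sends $k_n^\pm$ to vectors in the right half-plane whose slopes tend to $\pm\infty$. By \eqref{sign}, it sends $\nu s_cI$ to a fixed vector in the open right half-plane. This vector is eventually a positive combination of the other two. Comparing first coordinates gives $c_n^+\mu_n^++c_n^-\mu_n^-=-\nu s_c\,\omega\cdot I$, and the bounds follow.
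\end{proof}

We now define a source $S(\theta,\ell,y)\in\C^8$, depending on $\theta\in\T^3$, and a solution $\eta$ of
\begin{equation}\label{eta}
(i\partial_t+\Delta)\eta=\lambda^{-a-2}S(\Theta\omega,\ell,x/\lambda).
\end{equation}
All sums run over sufficiently large $n$.

The first six components are indexed by a sign and a residue class modulo three. Put
\[
\alpha_n^\pm=\chi(\ell-n)\bigl(b\,c_n^\pm/\Gamma(\mu_n^\pm)\bigr)^{1/2}.
\]
The corresponding component of $S$ is $\sum_ne^{ik_n^\pm\cdot\theta}\alpha_n^\pm\psi$, summed over the residue class. That of $\eta$ is the sum of the solutions from Lemma~\ref{L:emit}. By part (iii) of that lemma, the square of the critical norm of the $n$th term is
\[
\lesssim(\mu_n^\pm)^{s_c}c_n^\pm+e^{-n/2}\lesssim(\mu_n^\pm)^{s_c-1}\lesssim n^{-4}.
\]
So the series converges uniformly in $\dot H^{s_c}$. On compact subsets of $t<0$ it converges in $\cS$, since all but finitely many terms are free waves of size $O_N(e^{-Nn})$.

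The seventh component of $S$ is $e^{ik(0)\cdot\theta}\lambda^{-a}h\psi$, and that of $\eta$ is given by Lemma~\ref{L:back}. Here
\[
h=h_1+ib\sum_n\chi(\ell-n)^2c_n^0,
\]
with a real function $h_1=\cO(b)$ to be chosen in Section~\ref{S:balance}.

The eighth component of $S$ is zero, and $\eta_8=e^{it\Delta}\langle x\rangle^{-d}$. Its only purpose is to keep the solution away from the support of $G$ when $y$ is large. Taylor expansion in $t$ to high order, with the remainder estimated in a weighted Sobolev space, shows that
\begin{equation}\label{guard}
|\eta_8(t,x)|\ge\tfrac12\langle x\rangle^{-d}\qquad\text{for small $|t|$.}
\end{equation}

We record two consequences of these definitions. First,
\begin{equation}\label{etaconv}
\eta(t)\text{ converges in $\dot H^{s_c}$ as $t\to0$.}
\end{equation}
Second, $S$ is a smooth function of $(\theta,\tau,q)$ that vanishes to infinite order at $\tau=0$. Indeed, its amplitudes are $\cO(|t|^{1/2})$, while a derivative in $\theta$ costs only a power of $\ell$.

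Let $H(\ell,y)=\lambda^a\eta(t,\lambda y)$, and note that $H\to0$ uniformly on $r\le3$. The force exerted by the radiation on the profile is described by
\[
F_j=\ip H{\partial_{\theta_j}S},\qquad F_0=(p+1)\ip HS,\qquad F_r=\ip H{\partial_rS},\qquad F_\ell=\ip H{\partial_\ell S},
\]
where $j=1,2,3$, and we set $\theta=\Theta\omega$ after differentiating. The subscripts on $F$, and on $E$ below, are labels.

\begin{lemma}\label{L:force}
These six functions are $\cO(b)$ and supported in $r\le1$. For large $\ell$,
\begin{equation}\label{flux}
\int F_j=-\nu s_c\,b\,I_j+k_j(0)\,e_0(\ell)+e_j(\ell),
\end{equation}
where $e_0=\cO(b|t|)$, while $e_j=\cO(b^2)$ does not depend on $h_1$. Up to errors $\cO(b|t|)$, the term $h_1$ changes $F_0$, $F_r$, $F_\ell$ by
\begin{equation}\label{tuner}
(p+1)h_1\psi,\qquad h_1\partial_r\psi,\qquad(h_1'+\nu ah_1)\psi,
\end{equation}
respectively.
\end{lemma}

\begin{proof}
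On the support of $\alpha_n^\pm$, Lemma~\ref{L:emit} shows that the corresponding component of $H$ is
\[
e^{-i\mu_n^\pm\Theta}\bigl(\alpha_n^\pm W_{\mu_n^\pm}+\cO(b^{3/2})\bigr).
\]
Here the other terms in the residue class are negligible by (ii). The oscillating factor cancels against the one in $S$, and the contribution to $\int F_j$ is
\[
-(k_n^\pm)_j\,(\alpha_n^\pm)^2\,\Gamma(\mu_n^\pm)+\cO(b^2)=-(k_n^\pm)_j\,c_n^\pm\,b\,\chi(\ell-n)^2+\cO(b^2).
\]
The seventh component of $H$ is $\lambda^a(1+\cO(|t|))$, and $e^{ik(0)\cdot\Theta\omega}=1$. It contributes $-k_j(0)\bigl(\operatorname{Im}h+\cO(b|t|)\bigr)$. Now \eqref{flux} follows from Lemma~\ref{L:cone}. The same formulas give the other claims.
\end{proof}

\section{The balance laws}\label{S:balance}

The goal of this section is the following proposition. Its four identities say that the force acting on the profile can come from a homogeneous potential.

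\begin{proposition}\label{P:balance}
Let $\eps>0$. For suitable $\kappa$, $h_1$ and $\tau_0>0$, there are smooth functions $v$ and $V$ of $(\tau,q)\in[0,\tau_0]\times[0,\infty)$, supported in $q\le4$, such that $\|v\|_{C^1}<\eps$ and $B=B^1+v$ satisfies
\begin{equation}\label{balance}
\begin{aligned}
\ip{\cN[B]}{i\Omega_jB}&=F_j,&\qquad\ip{\cN[B]}B&=(p+2)V+F_0,\\
\ip{\cN[B]}{B_r}&=\partial_rV+F_r,&\ip{\cN[B]}{B_\ell}&=\partial_\ell V+F_\ell.
\end{aligned}
\end{equation}
\end{proposition}

\subsection{Reduction to a linear system}

The left sides of \eqref{balance} depend linearly on the densities
\[
\ip{\Omega_jB}B,\qquad\ip{i\Omega_jB}{B_r},\qquad\ip{iB_\ell}B,\qquad\ip{B_r}{B_\ell},\qquad|B_r|^2.
\]
Denote by $\rho_j$, $J_j$, $\sigma$, $\Phi$, $g$ the increments of these densities from $B^1$ to $B$, and let $V=V^0+\tilde V$. Write
\[
\rho=\sum_j\rho_j,\qquad\rho_\omega=\sum_j\omega_j\rho_j,\qquad J=\sum_jJ_j,\qquad\varpi=\tfrac12(\partial_r\sigma+\partial_\ell J).
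\]
The last quantity is the increment of $\ip{iB_\ell}{B_r}$. By \eqref{Ndef}, the equations \eqref{balance} are equivalent to
\begin{align}
\dv J_j+\tfrac b2(\partial_\ell+2\nu a+\nu r\partial_r)\rho_j&=E_j,\label{La}\\
\tfrac12\Delta\rho-g-\rho_\omega+b(\sigma-\nu rJ)-(p+2)\tilde V&=E_0,\label{Lb}\\
\tfrac12\partial_rg+\tfrac{d-1}rg-\tfrac12\partial_r\rho_\omega+b(\varpi+\nu aJ)-\partial_r\tilde V&=E_r,\label{Lc}\\
\dv\Phi-\tfrac12\partial_\ell(g+\rho_\omega+2\tilde V)-\nu b(a\sigma+r\varpi)&=E_\ell.\label{Ld}
\end{align}
Here each $E$ is the right side minus the left side of the corresponding equation in \eqref{balance}, evaluated at $(B^1,V^0)$. These errors are supported in $r\le2$. By \eqref{static}, Lemmas~\ref{L:B1} and~\ref{L:force}, and the identities $\ip{N^0}{i\Omega_jB^0}=\ip{N^0}{B^0_\ell}=0$, we have
\begin{equation}\label{Esize}
E_j,\ E_0,\ E_\ell=\cO(b),\qquad E_r=\kappa^{-1}E_*+\cO(b).
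\end{equation}

\subsection{Solving the linear system}

We need a solution supported in $r\le2$. This imposes five integral conditions: one for each action, one for the radial momentum, and one for the energy.

Let $\gamma=2(p+2)(d-1)/(p+4)$. Since $p(d-2)>4$, we have $\gamma>d$. So there is a smooth radial $\psi_1$, supported in $r\le1$, with $\int\psi_1=0$ and $\int_0^\infty r^\gamma\partial_r\psi_1\,dr\neq0$. We make the ansatz
\begin{equation}\label{ansatz}
(\rho_1,\rho_2,\rho_3)=\mathsf m(\ell)\psi+\mathsf n(\ell)(-1,1,0)\psi_1,\qquad b\sigma=\mathsf s(\ell)\psi,
\end{equation}
with $\mathsf m\in\R^3$ and $\mathsf n,\mathsf s\in\R$. Note that $\mathsf n$ does not affect $\rho$, and that $\rho_\omega=(\omega\cdot\mathsf m)\psi+\mathsf n\psi_1$.

\medskip
\textbf{Step 1: The actions.}
Integrating \eqref{La} gives the condition
\[
\tfrac b2(\partial_\ell-2\nu s_c)\mathsf m_j=\int E_j,
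\]
and we define $\mathsf m$ by this equation and \eqref{inverse}. The same computation, together with Lemma~\ref{L:B1}, gives
\[
\int\ip{\cN[B^1]}{i\Omega_jB^1}=\tfrac b2(\partial_\ell-2\nu s_c)\int\ip{\Omega_jB^1}{B^1}=-\nu s_c\,b\,I_j+\cO(b^2).
\]
The main term cancels the one in \eqref{flux}. As $\omega\cdot k(0)=0$, we obtain
\begin{equation}\label{msize}
\mathsf m=\cO(|t|),\qquad\omega\cdot\mathsf m=\cO(b),
\end{equation}
and $\omega\cdot\mathsf m$ does not depend on $h_1$. The sum of the equations \eqref{La} now determines $J=\cO(b)$, supported in $r\le2$. Put $\mathsf j=\int rJ$.

\medskip
\textbf{Step 2: The momentum.}
Suppose that $\mathsf s$ is given, and define $\tilde V$ by \eqref{Lb}. Then \eqref{Lc} becomes
\[
r^{-\gamma}\partial_r(r^\gamma g)=\tfrac p{p+4}\,\mathsf n\,\partial_r\psi_1+Z,
\]
where $Z$ is odd, supported in $r\le2$, and determined linearly by $\mathsf m$, $\mathsf s$, $J$, $E_0$ and $E_r$. There is a unique $\mathsf n$ for which the right side has zero integral against $r^\gamma\,dr$. Integrating from $r=0$, we obtain a solution $g$ that is supported in $r\le2$ and is $r^2$ times a smooth even function. With $\mathsf n$ known, \eqref{La} determines each $J_j$.

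\medskip
\textbf{Step 3: The energy.}
It remains to choose $\mathsf s$ so that \eqref{Ld} has a compactly supported solution $\Phi$. We integrate $a\times\eqref{Lb}+r\times\eqref{Lc}$. Using $a(p+2)=2+2a$, we get
\[
(s_c-1)\int(g+2\tilde V)=X-s_c\,\omega\cdot\mathsf m+\int(aE_0+rE_r),\qquad X:=s_c\mathsf s-\tfrac b2\partial_\ell\mathsf j.
\]
On the other hand, the integral of \eqref{Ld} reads
\[
-\tfrac12\partial_\ell\Bigl(\int(g+2\tilde V)+\omega\cdot\mathsf m\Bigr)+\nu X=\int E_\ell.
\]
With $L=\partial_\ell-2\nu(s_c-1)$, the condition we need is therefore
\begin{equation}\label{energy}
LX=Y:=\partial_\ell\Bigl(\omega\cdot\mathsf m-\int(aE_0+rE_r)\Bigr)-2(s_c-1)\int E_\ell.
\end{equation}

Let $Y_0$ be the value of $Y$ when $h_1=0$. By \eqref{Esize} and \eqref{msize}, we have $Y_0=\cO(b)$. This alone is not enough, since we must divide $\mathsf s$ by $b$ in \eqref{ansatz}. However, by \eqref{tuner}, the term $h_1$ changes $Y$ by
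\[
(d-2-a)h_1'-(d-2-2a)(h_1'+\nu ah_1)+\cO(b|t|)=aLh_1+\cO(b|t|).
\]
For large $\ell$ we take $h_1=-a^{-1}L^{-1}Y_0$, which is $\cO(b)$ by \eqref{inverse}. Then $Y=\cO(b|t|)$. Solving \eqref{energy} by $X=L^{-1}Y$ gives $\mathsf s=\cO(b|t|)$, and hence $\sigma=\cO(|t|)$.

\medskip
We have now solved \eqref{La}--\eqref{Ld}. The increments $J_j$, $\sigma$ and $\Phi$ are $\cO(|t|)$. Each of $\rho_j$, $g/r^2$ and $\tilde V$ is the sum of a term $\cO(|t|)$ and $\kappa^{-1}$ times a function of $r$ that does not depend on $\kappa$.

\subsection{Proof of Proposition~\ref{P:balance}}

We have $\partial_r=2r\partial_q$ and $\partial_\ell=-\tau^2\partial_\tau$. So the increment of $\cG$ that we must realize is
\[
\phi=\Bigl(\rho_j,\ \frac{J_j}{2r},\ -\frac\sigma{\tau^2},\ -\frac\Phi{2r\tau^2},\ \frac g{4r^2}\Bigr)=\kappa^{-1}\phi_*(q)+\phi^\flat(\tau,q).
\]
Both terms are smooth and supported in $q\le4$. Moreover, $\phi_*$ does not depend on $\kappa$, and $\phi^\flat$ vanishes to infinite order at $\tau=0$. As $\cG$ is a sum over components, we may realize $\phi$ by changing only the first twelve.

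Extend $B^1_f-B^0_f$ and $\phi^\flat$ by zero to $\tau<0$. Their products with $\zeta(\tau/\delta)$ tend to zero in $C^\infty(\T\times[0,4])$ as $\delta\to0$. By Lemma~\ref{L:nondeg}, we may fix $\delta$ so that
\[
B^0_f+\zeta(\tau/\delta)(B^1_f-B^0_f)
\]
is nondegenerate. This map does not depend on $\kappa$. Let $\mathcal U$ be an open neighbourhood of zero provided for it by Lemma~\ref{L:nash}. We now fix $\kappa$ so large that \eqref{sign} holds and $\kappa^{-1}\phi_*\in\mathcal U$. Then we fix $\tau_0<\delta$ so small that $\kappa^{-1}\phi_*+\zeta(\tau/\tau_0)\phi^\flat\in\mathcal U$. The resulting $v$, extended by zero to $q\ge4$ and to the last two components, has the required properties. \qed

\section{The potential}\label{S:potential}

In this section we complete the proof of Theorem~\ref{T:main}. Let $B$ and $V$ be as in Proposition~\ref{P:balance}, with $\eps$ and $\tau_0$ small, and set
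\[
u=(z,\eta)=\lambda^{-a}\bigl(R_{\Theta\omega}B,\ H\bigr)\in\C^{14}\times\C^8.
\]
For $t<0$, this function is smooth in time with values in every $H^k$. By \eqref{Ndef} and \eqref{eta},
\begin{equation}\label{forced}
(i\partial_t+\Delta)u=\lambda^{-a(p+1)}\bigl(R_{\Theta\omega}\cN,\ S\bigr),\qquad\cN:=\cN[B].
\end{equation}
The functions $B$, $\cN$, $V$ and $S$ are smooth in $(\tau,q)$ up to $\tau=0$, and the last three vanish for $q\ge4$. We extend them smoothly to a neighbourhood of the rectangle $[0,\tau_0]\times[0,9]$, keeping the support property.

\subsection{Construction of $G$}

Consider the map
\[
\Psi(\varrho,\theta,\tau,q)=\varrho R_\theta B(\tau,q),\qquad\varrho>0,\quad\theta\in\T^3.
\]
With $B_f^0$ in place of $B$, it is an embedding. Indeed, $\theta$ is given by the arguments of the first three components, $q$ by the ratio $f_2/f_1$, and $\tau$ by the ratio of the two copies of $f_1$. On the rectangle, the first twelve components of $B$ are $C^1$-close to $B_f^0$. Hence $\Psi$ is an embedding too, after shrinking the neighbourhood.

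Let $\mathcal M$ be its image, and let $\mathcal M_0$ be the part corresponding to the closed rectangle. The nearest-point projection $\pi$ onto $\mathcal M$ is smooth on a conic, $\T^3$-invariant neighbourhood of $\mathcal M_0$. It commutes with dilations and with $R_\theta$. For $z$ in this neighbourhood, write $\pi(z)=\Psi(\varrho,\theta,\tau,q)$ and define
\[
\tilde G(z,\eta)=\varrho^{p+2}V(\tau,q)+\varrho^{p+1}\ip{R_\theta\cN(\tau,q)}{z-\pi(z)}+\varrho^{p+1}\ip\eta{S(\theta,\tau,q)}.
\]
This function is homogeneous of degree $p+2$. It is also phase invariant: multiplying $z$ by $e^{i\varphi}$ adds $\varphi$ to each $\theta_j$, and this multiplies $S$ by $e^{i\varphi}$ because every charge has $k_1+k_2+k_3=1$.

We obtain $G$ by multiplying $\tilde G$ by a smooth cutoff. We take the cutoff to be homogeneous of degree zero, invariant under $R_\theta$, and dependent on $\eta$ only through $|\eta|$. It equals $1$ near $\mathcal M_0\times\{0\}$ and is supported in a small conic neighbourhood of this set. Then $G$ is admissible. Since $\tilde G=0$ where $q\ge4$, we can ensure that on the support of $G$,
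\begin{equation}\label{support}
|\eta|\le|z|\le C|z_1|\qquad\text{and}\qquad|z_2|\ge c_*|z_1|,
\end{equation}
where $c_*$ is the value of $f_2/f_1$ at $q=6$.

\subsection{Proof of Theorem~\ref{T:main}}

We first show that the right side of \eqref{forced} equals $\nabla G(u)$ for all small $t<0$.

Suppose that $r\le3$. Then $z\in\mathcal M_0$ with $\varrho=\lambda^{-a}$ and $\theta=\Theta\omega$. As $H\to0$, we have $G=\tilde G$ near $u$. Clearly $\nabla_\eta\tilde G=\varrho^{p+1}S$. We must check that $\nabla_z\tilde G=\varrho^{p+1}R_\theta\cN$. In directions normal to $\mathcal M$ only the middle term of $\tilde G$ varies, and it gives the right answer. That term vanishes on $\mathcal M$. So, at fixed $\eta=\varrho H$, the derivatives $\partial_{\theta_j}$, $\varrho\partial_\varrho$, $\partial_r$ and $\partial_\ell$ of $\tilde G(\Psi,\eta)$ are $\varrho^{p+2}$ times the right sides of \eqref{balance}. The inner products of $\varrho^{p+1}R_\theta\cN$ with the same derivatives of $\Psi$ are $\varrho^{p+2}$ times the left sides. These derivatives span the tangent space when $r>0$, and the case $r=0$ follows by continuity.

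Suppose now that $r\ge3$. The right side of \eqref{forced} vanishes, so it suffices to show that $u$ is outside the support of $G$. By Lemma~\ref{L:B1}, \eqref{guard} and \eqref{b},
\[
|B-B^0|\lesssim b\langle y\rangle^{-d}\lesssim b\lambda^{-a}|H|=o(|H|)
\]
as $t\to0$, uniformly in $y$. If \eqref{support} held, its first part would give $|B-B^0|=o(|B_1|)$. Then $|z_2|/|z_1|=f_2/f_1+o(1)$, which is less than $c_*$ since $q\ge9$. This contradicts the second part of \eqref{support}.

Thus $u$ solves \eqref{nls} on some interval $[t_0,0)$. It blows up at $t=0$ because $|u(t,0)|\gtrsim\lambda^{-a}$.

Let $Q=(B|_{\tau=0},0)$, and extend $\Omega$ by zero on $\C^8$. As $\tau\to0$, the profile $B$ converges to $B|_{\tau=0}$ in $\cS$. The scale invariance of the $\dot H^{s_c}$ norm and \eqref{etaconv} now show that \eqref{asymp} converges in $\dot H^{s_c}$. Together with the conservation of mass, this gives the bound in $H^{s_c}$.

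Finally, the computation above for $r\le3$ remains valid for every $\theta$ at $\tau=0$ and $\eta=0$. Indeed, the $F$ vanish to infinite order there, and the last identity in \eqref{balance} may be divided by $\tau^2$ before passing to the limit. At $\tau=0$ we have $S=0$ and $\cN=(\Delta-\Omega)B$. For $r\ge3$, the point $R_\theta Q$ violates \eqref{support}. Hence $\nabla G(R_\theta Q)=R_\theta(\Delta-\Omega)Q$ everywhere, and $e^{it\Omega}Q$ solves \eqref{nls}. \qed

\end{document}
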